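\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,url}
\usepackage[colorlinks=true,linkcolor=cyan,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sig}{Sig}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\tree}{\{1,2\}^{<\N}}

\title[Simple left-orderable and simple amenable groups]{The isomorphism and embeddability problems for simple left-orderable and simple amenable groups}
\author{Claude}
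\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that isomorphism of finitely generated simple left-orderable groups is a universal countable Borel equivalence relation, even among the groups containing a prescribed countable left-orderable group. We also show that embeddability is a universal countable Borel quasi-order, both on finitely generated simple amenable groups and on finitely generated simple left-orderable groups. In particular, the bi-embeddability version of Thomas's conjecture on simple amenable groups is true.
\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{left-orderable} if it carries a total order that is invariant under left-multiplication, and \emph{amenable} if it carries a left-invariant finitely additive probability measure defined on all of its subsets. For decades it was not known whether either property is possible for an infinite finitely generated simple group. The first amenable examples are due to Juschenko and Monod~\cite{JM}, building on work of Matui~\cite{Mat}, and the first left-orderable ones to Hyde and Lodha~\cite{HL19}. No such group has both properties, by a theorem of Witte Morris~\cite{WM}. Each of the two classes contains continuum many groups, and Darbinyan and Steenbock~\cite{DS} proved that every countable left-orderable group embeds in a finitely generated simple left-orderable group.

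This paper asks how hard it is to classify these simple groups. For arbitrary finitely generated groups, Thomas and Velickovic~\cite{TV} showed that isomorphism is a universal countable Borel equivalence relation, and Williams~\cite{Wil14} showed that embeddability is a universal countable Borel quasi-order. Isomorphism is weakly universal for solvable groups, by Williams~\cite{Wil15}, and for bi-orderable groups, by Calderoni and Clay~\cite{CC}, who pose the problem of treating other classes of left-orderable groups. Weak universality does not settle the matter: Turing equivalence is weakly universal, and a recent preprint of Steifer~\cite{Ste} shows that it is not universal. For simple amenable groups, Thomas~\cite[Conjecture~1.2]{Tho} conjectured that isomorphism is universal; see also~\cite{ST}.

We prove that isomorphism of finitely generated simple left-orderable groups is universal, and that the groups in the reduction can all be made to contain any given countable left-orderable group (Theorem~\ref{thm:iso}). So these simple groups are exactly as hard to classify as all finitely generated groups. We then prove that every countable Borel quasi-order reduces to embeddability of finitely generated simple amenable groups, and also to embeddability of finitely generated simple left-orderable groups (Theorem~\ref{thm:emb}). Bi-embeddability is therefore universal on both classes. We do not prove Thomas's conjecture for isomorphism.

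An embedding theorem does not by itself provide a reduction, because the simple overgroup depends on choices of generators and orderings. We use a self-referential coding instead: the object assigned to a point $x$ contains a shrunken copy of the object assigned to each point below $x$. This idea comes from the Slaman--Steel analysis of arithmetic equivalence~\cite{MSS}. On the circle, the group itself can expand the shrunken copies again, so equivalent points receive the \emph{same} group. For a subshift, the copies yield embeddings between the groups of Matui~\cite{Mat}, and between those of Matte Bon and Triestino~\cite{MBT}. The main work is to show that nothing else has been coded. For this we use germs in the first case, and the measures of clopen sets in the second.

\subsection{Organisation of the paper}
Section~\ref{sec:spaces} sets up the spaces of groups and proves both theorems, assuming that certain families of circle groups and of subshifts exist. These families are constructed in Sections~\ref{sec:groups} and~\ref{sec:subshifts}. Section~\ref{sec:questions} lists some open questions.

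\section{The spaces, and two reductions}
\label{sec:spaces}

We write $[a,b]=aba^{-1}b^{-1}$, and $G'$ for the commutator subgroup of $G$. The set of points moved by a homeomorphism $g$ is $\supp g$. An affine map is \emph{dyadic} if it has the form $t\mapsto 2^kt+a$ with $k\in\Z$ and $a\in\Z[1/2]$. A piecewise linear map is dyadic if its pieces and its breakpoints are. For dyadic $a<b$, let $F[a,b]$ be the group of dyadic piecewise linear homeomorphisms of $[a,b]$. This is a copy of Thompson's group $F=F[0,1]$. It is finitely generated, and its commutator subgroup is simple and can move any compact subinterval of $(a,b)$ into any open subinterval~\cite{CFP}.

\subsection{Countable Borel equivalence relations and quasi-orders}
A Borel quasi-order $\preceq$ on a standard Borel space $\Omega$ is \emph{countable} if every set $\{y:y\preceq x\}$ is countable. The symmetric ones are the countable Borel equivalence relations. A \emph{Borel reduction} from $\preceq$ to $\preceq'$ is a Borel map $f$ such that $y\preceq x\iff f(y)\preceq' f(x)$. A countable Borel quasi-order (respectively, equivalence relation) is \emph{universal} if all countable Borel quasi-orders (respectively, equivalence relations) reduce to it. The symmetrization of a universal quasi-order is a universal equivalence relation. We may always assume that $\Omega$ is a Borel subset of $2^\N$.

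Both constructions start by arranging the points below $x$ on a binary tree.

\begin{lemma}
\label{lem:tree}
Let $\preceq$ be a countable Borel quasi-order on $\Omega$. There are maps $\ell_x\colon\tree\to\Omega$, depending in a Borel way on $x\in\Omega$, such that:
\begin{enumerate}
\item $\ell_x(\emptyset)=x$, and the range of $\ell_x$ is $\{y:y\preceq x\}$;
\item if $y\preceq x$, then there is a word $v$ with $\ell_x(vw)=\ell_y(w)$ for all $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Lusin--Novikov theorem~\cite[Theorem~18.10]{Kec} there are Borel maps $g_i\colon\Omega\to\Omega$ with $\{y:y\preceq x\}=\{g_i(x):i\in\N\}$. Define recursively $\ell_x(1^i)=x$ and $\ell_x(1^i2w)=\ell_{g_i(x)}(w)$. Then (1) follows from transitivity, and in (2) we take $v=1^i2$ where $y=g_i(x)$.
\end{proof}

We also use Mycielski's theorem~\cite[Theorem~19.1]{Kec}. It says that if $Z$ is a nonempty perfect Polish space and $R_n\subset Z^{k_n}$ are countably many meagre sets, then there is a continuous injection $2^\N\to Z$ such that no tuple of distinct points of its image lies in any $R_n$.

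\subsection{The spaces of finitely generated simple groups}
As in~\cite{CC}, the space $\mathcal N$ of finitely generated groups consists of the normal subgroups of the free group $\mathbb F_\infty$ that contain all but finitely many basis elements. It is a standard Borel space. Isomorphism is a countable Borel equivalence relation on $\mathcal N$, and embeddability is a countable Borel quasi-order~\cite{TV,Wil14}.

Left-orderability is a Borel condition~\cite{CC}. So are simplicity and F{\o}lner's criterion, since they only quantify over words and finite sets of words. We thus obtain standard Borel spaces $\mathcal{SLO}$ and $\mathcal{SA}$ of infinite finitely generated simple groups that are left-orderable and amenable respectively. We call a family of groups $(\Gamma_x)$ \emph{Borel} if generating tuples can be chosen so that the resulting map to $\mathcal N$ is Borel.

\subsection{Universality of isomorphism}
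A group of homeomorphisms of a circle is \emph{locally dense} if, for every open set $U$ and every $z\in U$, the orbit of $z$ under the elements supported in $U$ is somewhere dense. By Rubin's theorem~\cite{Rub,BEM}, every isomorphism between two such groups is conjugation by a homeomorphism. We now define an invariant of this conjugacy.

For $\sigma,\sigma'\in\{\pm1\}^\N$, write $\sigma\approx\sigma'$ if there are $k,l\in\N$ and $\eta=\pm1$ with $\sigma(k+n)=\eta\,\sigma'(l+n)$ for all $n$. The class of $\sigma$ is denoted $[\sigma]$.

\begin{definition}
An orientation-preserving circle homeomorphism $h$ \emph{oscillates} at a fixed point $z$ with \emph{signature} $\sigma$ if there are fixed points $c_0,c_1,\dots$ converging strictly monotonically to $z$ from one side, such that:
\begin{enumerate}
\item $h$ is the identity near $z$ on the other side;
\item $h$ moves every point strictly between $c_n$ and $c_{n+1}$ towards $z$ if $\sigma(n)=1$, and away from $z$ if $\sigma(n)=-1$.
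\end{enumerate}
Given a group $G$ of such homeomorphisms, call $z$ \emph{one-sided} if there is a side of $z$ on which every element of its stabilizer has trivial germ. Let $\Sig(G)$ be the set of all $[\sigma]$ such that some element of $G$ oscillates with signature $\sigma$ at a one-sided point.
\end{definition}

The germ of $h$ at $z$ determines $[\sigma]$, and all nonzero powers of $h$ give the same class. The set $\Sig(G)$ is unchanged if $G$ is conjugated by a homeomorphism. Since $\approx$ is meagre, Mycielski's theorem lets us fix a continuous map $y\mapsto\sigma_y$ on $2^\N$ with pairwise inequivalent values. The next proposition is proved in Section~\ref{sec:groups}.

\begin{proposition}
\label{prop:groups}
Let $E$ be a countable Borel equivalence relation on $\Omega$, and let $\Lambda$ be a countable left-orderable group. There is a Borel family $(\Gamma_x)_{x\in\Omega}$ of finitely generated simple left-orderable groups, each containing a copy of $\Lambda$ and each a locally dense group of orientation-preserving homeomorphisms of one fixed circle, such that:
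\begin{enumerate}
\item $\Gamma_x=\Gamma_y$ whenever $x\mathbin Ey$;
\item $\Sig(\Gamma_x)=\{[\sigma_y]:y\mathbin Ex\}$.
\end{enumerate}
\end{proposition}

\begin{theorem}
\label{thm:iso}
Isomorphism on $\mathcal{SLO}$ is a universal countable Borel equivalence relation. Moreover, for any countable left-orderable group $\Lambda$, the reductions can be chosen to take their values among groups containing a copy of $\Lambda$.
\end{theorem}
\begin{proof}
Given $E$ and $\Lambda$, take the family from Proposition~\ref{prop:groups}. If $x\mathbin Ey$ then $\Gamma_x=\Gamma_y$. Conversely, if $\Gamma_x\cong\Gamma_y$, then Rubin's theorem gives $[\sigma_x]\in\Sig(\Gamma_x)=\Sig(\Gamma_y)$. The classes $[\sigma_z]$ are distinct, so $x\mathbin Ey$.
\end{proof}

\subsection{Two simple groups associated with a subshift}
Let $X$ be an infinite minimal subshift over a finite alphabet, with shift map $\varphi$. For a nonempty clopen set $W\subset X$, the first return map to $W$ is conjugate to an infinite minimal subshift, which we denote by $X_W$.

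The \emph{topological full group} $[[X]]$ consists of the homeomorphisms of $X$ that agree locally with powers of $\varphi$. The group $\sA(X)=[[X]]'$ is infinite, simple and finitely generated~\cite[Theorems~4.9 and~5.4]{Mat}, and it is amenable~\cite{JM}. We identify $[[X_W]]$ with the subgroup of $[[X]]$ supported in $W$.

The group $\sT(X)$ consists of the families $(g_\xi)_{\xi\in X}$ of increasing homeomorphisms of $\R$, dyadic piecewise linear on every bounded interval, such that
\[
g_{\varphi\xi}(t)=g_\xi(t+1)-1\quad\text{and}\quad \xi\mapsto g_\xi|_{[0,1]}\ \text{is locally constant}.
\]
Families are composed coordinatewise. This is the group of Matte Bon and Triestino~\cite{MBT}, written on the cover $X\times\R$ of the suspension. They prove that $\sT(X)$ is simple, finitely generated and left-orderable. They also prove that flow equivalent subshifts have isomorphic groups, so that $\sT(X_W)\cong\sT(X)$.

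Below, $\sG$ stands for either $\sA$ or $\sT$. For infinite minimal subshifts, write $Y\lhd X$ if $Y$ is obtained from $X$ by finitely many passages to first return maps and to factors.

\begin{lemma}
\label{lem:monotone}
If $Y\lhd X$, then $\sG(Y)$ embeds in $\sG(X)$.
\end{lemma}
\begin{proof}
First return maps were dealt with above. For a factor map $\pi\colon X\to Y$, send $\eta\mapsto\varphi^{n(\eta)}\eta$ to $\xi\mapsto\varphi^{n(\pi\xi)}\xi$, and send $(g_\eta)_\eta$ to $(g_{\pi\xi})_\xi$. These are injective homomorphisms $[[Y]]\to[[X]]$ and $\sT(Y)\to\sT(X)$.
\end{proof}

A minimal subshift $X$ is \emph{strictly ergodic} if it has only one invariant probability measure $\mu_X$. In this case let $\mathbb K(X)$ be the subfield of $\R$ generated by the measures of the clopen sets. The next proposition is our obstruction to embeddings. For topological full groups, Matte Bon~\cite{MB} has given a complete description of the embeddings, which is much more than we need. We give a direct argument for both $\sA$ and $\sT$.

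\begin{proposition}
\label{prop:field}
Let $X$ and $Y$ be infinite strictly ergodic subshifts. If $\sG(Y)$ embeds in $\sG(X)$, then $\mathbb K(Y)\subset\mathbb K(X)$.
\end{proposition}
\begin{proof}
Call a clopen set $W\subset Y$ \emph{thin} if $W,\varphi W,\dots,\varphi^4W$ are pairwise disjoint. Since $Y$ has no periodic points, every clopen set is a finite disjoint union of thin sets. It suffices to find a function $m$ on the thin sets, with values in $\mathbb K(X)$, that is additive, shift-invariant, and positive on nonempty sets. Such a function extends to a finite invariant measure on $Y$, and then $\mu_Y(W)=m(W)/m(Y)\in\mathbb K(X)$ for every clopen $W$. Let $\rho\colon\sG(Y)\to\sG(X)$ be an embedding.

\medskip\noindent\textbf{Case 1: $\sG=\sA$.}
We begin with an observation about supports.

\begin{claim}
\label{claim:disjoint}
If $A_1,A_2\leq[[X]]$ are infinite finitely generated simple groups that commute with each other, then no point is moved by both.
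\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:disjoint}]
Suppose that both move $\xi$, and identify the $\varphi$-orbit of $\xi$ with $\Z$. Fix finite symmetric generating sets of $A_1$ and $A_2$, and let $R$ bound the distance by which a generator moves a point of $\Z$. Neither group has a proper subgroup of finite index, so $A_1\xi$ is infinite.

An infinite $A_1$-orbit in $\Z$ meets $[n,n+R)$ for all sufficiently large $n$, or for all sufficiently negative $n$. Hence there are at most $2R$ such orbits. The group $A_2$ permutes them, and so preserves $A_1\xi$. The stabilizer of $\xi$ in $A_2$ fixes $A_1\xi$ pointwise. It is therefore the kernel of the action of $A_2$ on $A_1\xi$, which is trivial by simplicity. Thus the ball of radius $n$ in $A_2$ has at most $2Rn+1$ elements. But groups of linear growth are virtually cyclic~\cite{Jus}, a contradiction.
\end{proof}

For thin $W$, put $\widehat W=W\cup\varphi W\cup\varphi^2W$. Let $a_W$ act as $\varphi$ on $W\cup\varphi W$, as $\varphi^{-2}$ on $\varphi^2W$, and trivially elsewhere. A $3$-cycle is a commutator of two transpositions, so $a_W\in\sA(Y_{\widehat W})$. Elements of $[[X]]$ have clopen support, so we may define
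\[
m(W)=\mu_X(\supp\rho(a_W))\in\mathbb K(X).
\]
This is positive if $W\neq\emptyset$. The analogous $5$-cycle on $W,\dots,\varphi^4W$ lies in $\sA(Y)$ and conjugates $a_W$ to $a_{\varphi W}$. Since $[[X]]$ preserves $\mu_X$, we get $m(\varphi W)=m(W)$.

Finally, suppose that $W=W_1\sqcup W_2$ with both parts nonempty. Then $a_W=a_{W_1}a_{W_2}$, and the sets $\widehat W_1,\widehat W_2$ are disjoint. Applying Claim~\ref{claim:disjoint} to the groups $\rho(\sA(Y_{\widehat W_i}))$, we see that $\rho(a_{W_1})$ and $\rho(a_{W_2})$ have disjoint supports. So $m(W)=m(W_1)+m(W_2)$.

\medskip\noindent\textbf{Case 2: $\sG=\sT$.}
Fix $\xi\in X$ and let $\sT(X)$ act on $\R$ by $g\mapsto g_\xi$. By minimality this action is faithful. Up to translation, each $g$ has only finitely many restrictions to the intervals $[n,n+1]$, and each of them recurs with bounded gaps. Consequently:
\begin{itemize}
\item the displacement $|g(t)-t|$ is bounded;
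\item if $g$ has no fixed point, its displacement is bounded away from $0$;
\item if $g\neq id$ has a fixed point, the components of $\supp g$ have bounded length, occur with bounded gaps, and are ordered like $\Z$.
\end{itemize}
The number of left endpoints of components of $\supp g$ in $[n,n+1)$ is a locally constant function of $\varphi^n\xi$. By unique ergodicity these endpoints have a density $d(g)$, and $d(g)\in\mathbb K(X)$. Because displacements are bounded, $d$ is invariant under conjugation. It is additive on elements with disjoint supports, and it is positive on nontrivial elements that have a fixed point.

For $f\in F$ and clopen $W\subset Y$, let $f_W\in\sT(Y)$ be the family whose restriction to $[0,1]$ is $f$ over $W$ and the identity over $Y\setminus W$. Choose $f,k\in F$ such that $f\neq id$ and the supports of $f$ and $kfk^{-1}$ are disjoint. Put $a=[f,k]$, so that $a\neq id$ and $a^n=[f^n,k]$ for all $n$.

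We check that $\rho(a_W)$ has a fixed point. Let $g=\rho(f_W)$. For every $L$, the images of intervals of length at most $L$ under the powers of $g$ have uniformly bounded length. If $g$ has a fixed point, this is because its fixed points occur with bounded gaps. If it has none, each such interval lies between $t$ and $g^r(t)$ for some $t$, with $r$ depending only on $L$ and $g$, and the same then holds for its images. It follows that $g^n\rho(k_W)g^{-n}$, and hence $\rho(a_W)^n$, has displacement bounded independently of $n$. So $\rho(a_W)$ has a fixed point.

Now set $m(W)=d(\rho(a_W))$, which is positive for $W\neq\emptyset$. The family $t\mapsto t+1$ in $\sT(Y)$ conjugates $a_{\varphi W}$ to $a_W$, so $m$ is invariant.

For additivity, let $W=W_1\sqcup W_2$ with both parts nonempty, so that $a_W=a_{W_1}a_{W_2}$. The element $g_1=\rho(a_{W_1})$ commutes with the perfect group $P=\{\rho(h_{W_2}):h\in F'\}$, which contains $\rho(a_{W_2})$. The action of $P$ on the components of $\supp g_1$ gives a homomorphism $P\to\Z$, so $P$ preserves each component $(p,q)$. The right derivative at $p$ is also a homomorphism to an abelian group, so each element of $P$ is the identity on some interval $(p,p+\varepsilon)$. The images of this interval under the powers of $g_1$ cover $(p,q)$, so $P$ acts trivially on $(p,q)$. Hence $\rho(a_{W_1})$ and $\rho(a_{W_2})$ have disjoint supports, and $m$ is additive.
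\end{proof}

\subsection{Universality of embeddability}
The next proposition is proved in Section~\ref{sec:subshifts}. A family of subshifts $(X_x)$ is \emph{Borel} if, for every finite word, the set of $x$ such that the word occurs in $X_x$ is Borel.

\begin{proposition}
\label{prop:subshifts}
Let $\preceq$ be a countable Borel quasi-order on $\Omega$. There are algebraically independent reals $(\alpha_x)_{x\in\Omega}$ and a Borel family $(X_x)_{x\in\Omega}$ of infinite strictly ergodic binary subshifts such that:
\begin{enumerate}
\item $X_y\lhd X_x$ whenever $y\preceq x$;
\item $\alpha_x\in\mathbb K(X_x)\subset\Q(\alpha_y:y\preceq x)$.
\end{enumerate}
\end{proposition}

\begin{theorem}
\label{thm:emb}
On each of $\mathcal{SA}$ and $\mathcal{SLO}$, embeddability is a universal countable Borel quasi-order, and bi-embeddability is a universal countable Borel equivalence relation.
\end{theorem}
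\begin{proof}
Given $\preceq$, take the family from Proposition~\ref{prop:subshifts}. If $y\preceq x$, then $\sG(X_y)$ embeds in $\sG(X_x)$ by Lemma~\ref{lem:monotone}. Conversely, if there is such an embedding, then Proposition~\ref{prop:field} gives
\[
\alpha_y\in\mathbb K(X_y)\subset\mathbb K(X_x)\subset\Q(\alpha_z:z\preceq x).
\]
By algebraic independence, $y\preceq x$.

It remains to see that the family $(\sG(X_x))$ is Borel. An element of $[[X]]$ or $\sT(X)$ is specified by a finite table, which assigns to each word of some length $2r+1$ an integer or a dyadic piecewise linear map defined on $[0,1]$. There are countably many tables. Whether a table defines an element of the group, and whether a given relation holds among such elements, are Borel conditions on the language of $X$. Hence it is a Borel condition that a given tuple of tables generates $\sG(X)$. We use the first such tuple in a fixed enumeration.
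\end{proof}

\section{Constructing the required groups}
\label{sec:groups}

We work on the circle $C=(0,\infty)/(t\sim3t)$, with lengths measured by $\log_3$, so that $C$ has length $1$. All homeomorphisms in this section preserve orientation. A closed arc is \emph{short} if it has length at most $1/100$, and a homeomorphism is \emph{short} if it is supported in a short arc.

Identify $(1,3)$ with an open arc of $C$, and set
\[
O=[3/2,\,5/2],\qquad J=[2,\,2+2^{-6}].
\]
Then $J$ is short, and every short arc that meets $J$ lies in $O$. Fix nondegenerate short arcs $U_1,\dots,U_4\subset O\setminus J$ at pairwise distance greater than $1/100$.

\subsection{Commutator subgroups of circle groups}
A group of homeomorphisms of $C$ is \emph{proximal} if it can move every closed arc $I\neq C$ into every nonempty open arc. The simplicity argument below is the classical one of Higman and Epstein~\cite{Hig,Eps}; see~\cite{HLR,Kat} for related results on the circle.

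\begin{lemma}
\label{lem:simple}
Let $G$ be a proximal group generated by a set $S$ of short homeomorphisms. For $s\in S$, fix a short arc $I_s\supset\supp s$. For each $j$ with $U_j\cap I_s=\emptyset$, choose $k\in G$ with $kI_s\subset U_j$ and put $s_j=[s,k]$. Then:
\begin{enumerate}
\item for every $g\in G$ and closed arc $I\neq C$, some element of $G'$ agrees with $g$ on $I$;
\item $G'$ is a nontrivial simple group;
\item $G'$ is generated by the elements $s_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $g=s^{\pm1}$ with $s\in S$, choose $k\in G$ with $kI_s\cap I=\emptyset$. Then $[g,k]=g\cdot kg^{-1}k^{-1}$ agrees with $g$ on $I$. The general case follows by induction on word length. In particular, $G'$ is proximal and hence nontrivial.

(2) Let $N$ be a nontrivial normal subgroup of $G'$. Choose $n\in N$ and a nonempty open arc $U$ with $nU\cap U=\emptyset$. We show that $[a,b]\in N$ whenever $a,b\in G$ are supported in a common closed arc $I\neq C$. After conjugating by an element of $G'$, we may assume that $I\subset U$. Choose $k_1,k_2\in G$ moving $I$ into disjoint subarcs of $U\setminus I$. The elements $a'=[a,k_1]$ and $b'=[b,k_2]$ lie in $G'$, are supported in $U$, and satisfy $[a',b']=[a,b]$. Since $na'n^{-1}$ is supported in $nU$, it commutes with $b'$. Therefore
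\[
[a,b]=[a',b']=[[a',n],b']\in N.
\]
Now $G'$ is generated by the $G$-conjugates of the elements $[s,t]$ with $s,t\in S$, and all of these have the form just considered. So $N=G'$.

(3) Let $H\leq G'$ be generated by the elements $s_j$; it is nontrivial. Take $s\in S$ and a generator $t_i$ of $H$. Each of $I_s$ and $I_t$ meets at most one of the four arcs $U_j$, so there is $j\neq i$ with $U_j$ disjoint from $I_s\cup I_t$. Then $s_j=sd$, where $d$ is supported in $U_j$ and commutes with both $s$ and $t_i$. Thus $s^{\pm1}t_is^{\mp1}=s_j^{\pm1}t_is_j^{\mp1}\in H$. So $H$ is normal in $G$, and $H=G'$ by (2).
\end{proof}

\subsection{The fixed generators}
When $b\leq3a$, the group $F[a,b]$ acts on $C$. Choose finitely many intervals with dyadic endpoints that project to short arcs and whose interiors cover $[1,9]$. Let $S_0$ be a union of finite generating sets of their Thompson groups, and let $B=\langle S_0\rangle$. Using slopes $2^k$ on a circle with holonomy $3$ is what will make our groups left-orderable. This idea is taken from Hyde and Lodha~\cite{HL23}.

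For dyadic $a<b<c<d$, the groups $F[a,c]$ and $F[b,d]$ generate $F[a,d]$. Indeed, any element of $F[a,d]$ can be composed with an element of one of them so as to fix a given dyadic point of $(b,c)$, and it then splits as a product. It follows that
\begin{equation}
\label{eq:thompson}
F[a,b]\leq B\quad\text{for all dyadic $1\leq a<b\leq9$ with $b\leq3a$.}
\end{equation}
Every closed arc $I\neq C$ lifts into $(a,3a)$ for some dyadic $a\in[1,3]$, so $B$ is proximal. Also, \eqref{eq:thompson} shows that $B'$ is locally dense. Fix an element $\kappa\in F$ with $\kappa(t)<t$ for all $t\in(0,1)$.

Next we let $\Lambda$ act. By~\cite{DS}, we may enlarge $\Lambda$ and assume that it is infinite, finitely generated, simple and left-ordered. Enumerate it as $\lambda_1,\lambda_2,\dots$, and place disjoint open intervals $I_{\lambda_n}$ of length $2^{-6-n}$ in $J$, the left endpoint of $I_\lambda$ being $2+\sum_{\lambda'<\lambda}|I_{\lambda'}|$. Their union has full measure in $J$, so its complement $K_0\subset J$ is closed and nowhere dense.

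Let $\lambda$ map each $I_{\lambda'}$ to $I_{\lambda\lambda'}$ by the increasing affine map. This extends to a faithful action of $\Lambda$ by homeomorphisms supported in $J$. Let $e$ act on each $I_\lambda$ as the affine copy of $\kappa$, and trivially elsewhere. Define $S_1$ to consist of $S_0$, the element $e$, and a finite generating set of $\Lambda$.

We lift each short homeomorphism to the homeomorphism of $(0,\infty)$ that commutes with $t\mapsto3t$ and has fixed points. Let $Q$ be the countable group of affine maps of $\R$ generated by $t\mapsto2t$, $t\mapsto3t$, $t\mapsto t+1$, and the translations by the left endpoints of the intervals $I_\lambda$. Call a homeomorphism \emph{tame} at a point if, on each side of that point, its germ is the germ of an element of $Q$. For a homeomorphism of $C$, this refers to its lifts. All elements of $S_1$ are tame outside $K_0$.

Finally, choose $b_0,b_1,b_2,b_3\in F[1,3]$ that are affine on $O$ and map $O$ to pairwise disjoint subintervals of $J$, lying in this order from left to right. For $w=w_1\cdots w_n\in\tree$, put $b_w=b_{w_1}\circ\cdots\circ b_{w_n}$, and define
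\[
K=\bigcap_n\bigcup_{|w|=n}b_wO,\qquad O_{w,i}=b_wb_iO\quad(i=0,3).
\]
Then $K$ is a Cantor set. The intervals $O_{w,i}$ are disjoint from each other and from $K$, and their lengths tend to $0$. They accumulate only on $K$, and they accumulate at each point of $K$ from both sides.

\subsection{The generator depending on $x$}
By Mycielski's theorem there is a continuous map $y\mapsto z_y$ from $2^\N$ to $(3/2,2)$ such that:
\begin{itemize}
\item each $z_y$ has trivial stabilizer in $Q$, and in particular is not dyadic;
\item the orbit $Qz_y$ misses $K\cup K_0$;
\item the orbits $Qz_y$ are pairwise distinct.
\end{itemize}
Let $2=c_0>c_1>\cdots$ be the distinct terms of the sequence $(2^{-m}\lceil2^mz_y\rceil)_{m\geq0}$. They converge to $z_y$, and each difference $c_n-c_{n+1}$ is a power of $2$. Let $h_y$ act on $[c_{n+1},c_n]$ as the affine copy of $\kappa^{\sigma_y(n)}$, and trivially outside $[z_y,2]$. Then $h_y$ is supported in $O$, is tame except at $z_y$, and oscillates at $z_y$ with signature $\sigma_y$.

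Apply Lemma~\ref{lem:tree} to $E$. For $x\in\Omega$, define $f_x$ to be
\[
(b_wb_i)\,h_{\ell_x(w)}\,(b_wb_i)^{-1}\quad\text{on }O_{w,i},
\]
for all $w\in\tree$ and $i\in\{0,3\}$, and the identity elsewhere. This is a homeomorphism supported in $J$. It fixes every point of $K$ and of
\[
Z_x=\{b_wb_i(z_{\ell_x(w)}):w\in\tree,\ i=0,3\},
\]
and it is tame at all other points. Set
\[
G_x=\langle S_1,f_x\rangle,\qquad\Gamma_x=G_x'.
\]

\begin{lemma}
\label{lem:basic}
The groups $\Gamma_x$ form a Borel family of finitely generated, simple, left-orderable, locally dense groups containing $\Lambda$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:simple} gives simplicity and finite generation. The group $\Gamma_x$ contains $B'$, so it is locally dense, and it contains $\Lambda'=\Lambda$.

The lift of each generator of $G_x$ has the following property: on a dense open subset of $(0,\infty)$ it is locally affine, with slopes that are powers of $2$. This property passes to products and inverses, and $t\mapsto3^mt$ has it only for $m=0$. So the group generated by the lifts maps isomorphically onto $G_x$. Hence $G_x$ acts faithfully on a line by increasing homeomorphisms, and is left-orderable.

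In Lemma~\ref{lem:simple}, take $I_{f_x}=J$ and choose all the elements $k$ in $B$, independently of $x$. The generators of $\Gamma_x$ are then fixed words in $S_1$ and $f_x$. A word is trivial exactly when it fixes all rational points, and the maps $(x,t)\mapsto f_x^{\pm1}(t)$ are Borel. So the family is Borel.
\end{proof}

\begin{lemma}
\label{lem:equal}
If $x\mathbin Ey$, then $\Gamma_x=\Gamma_y$.
\end{lemma}
\begin{proof}
Let $H$ be generated by $S_1$ and all $f_y$ with $y\mathbin Ex$. This group depends only on the class of $x$, so it suffices to prove that $\Gamma_x=H'$. By Lemma~\ref{lem:simple}, $H'$ is simple. As $\Gamma_x$ is a nontrivial subgroup of $H'$, we need only show that each such $f_y$ normalizes $\Gamma_x$.

Choose $v$ with $\ell_x(vw)=\ell_y(w)$ for all $w$. The intervals $O_{w',i}$ that meet $b_vO$ are exactly the intervals $O_{vw,i}=b_vO_{w,i}$. So the element $g=b_v^{-1}f_xb_v$ of $G_x$ agrees with $f_y$ on $O$, and both preserve $O$.

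Consider a generator $s_j$ of $\Gamma_x$, which is supported in $I_s\cup U_j$. If $I_s\cap J=\emptyset$, then $s_j$ commutes with $f_y$. Otherwise $s_j$ is supported in $O$, and
\[
f_y^{\pm1}s_jf_y^{\mp1}=g^{\pm1}s_jg^{\mp1}\in\Gamma_x.\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:signature}
$\Sig(\Gamma_x)=\{[\sigma_y]:y\mathbin Ex\}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:simple}(1), the groups $\Gamma_x$ and $G_x$ have the same germs, so we may work with $G_x$. The contribution of a point $z$ to $\Sig(G_x)$ depends only on its $G_x$-orbit. We consider three cases.

\medskip\noindent\textbf{Case 1.} The orbit meets $K\cup K_0$; say $z\in K\cup K_0$. If $z\in K$, then $f_x$ fixes $z$ and has nontrivial germs on both sides. If $z\in K_0$ is interior to $J$, the same holds for $e$. If $z$ is an endpoint of $J$, it holds for an element of $F[1,3]$. So $z$ is not one-sided.

\medskip\noindent\textbf{Case 2.} The orbit misses $K\cup K_0\cup Z_x$. Then all generators and their inverses are tame along the orbit, so every element of $G_x$ is tame at $z$. No element can oscillate at $z$.

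\medskip\noindent\textbf{Case 3.} The orbit meets $Z_x$; say $z=b_wb_i(z_y)$ with $y=\ell_x(w)$. For $t\in Qz_y$, let $q_t$ be the unique element of $Q$ with $q_t(z_y)=t$. Let $s$ be the lift of a generator of $G_x$, or the map $t\mapsto3t$. We claim that for every positive $t\in Qz_y$, the point $s(t)$ lies in $Qz_y$, and the germ of $s$ at $t$ is
\begin{equation}
\label{eq:germ}
q_{s(t)}\,h_y^{\,n}\,q_t^{-1}\qquad\text{for some }n\in\Z.
\end{equation}
If $s$ is tame at $t$, then its two one-sided germs come from the same element of $Q$, because $t$ has trivial stabilizer. So \eqref{eq:germ} holds with $n=0$.

Suppose instead that $s$ is not tame at $t$. Since $Qz_y$ misses $K\cup K_0$, the map $s$ is the lift of $f_x$, and $t=3^mb_{w'}b_{i'}(z_{y'})$ with $y'=\ell_x(w')$. The orbits $Qz_y$ and $Qz_{y'}$ then meet, so $y'=y$. Thus $q_t$ agrees with $3^mb_{w'}b_{i'}$ on $O$, and \eqref{eq:germ} holds with $s(t)=t$ and $n=1$. This proves the claim.

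The same argument applies to the inverses of the generators. Composing germs, we find that every element of $G_x$ fixing $z$ has germ $q_zh_y^{\,n}q_z^{-1}$ at $z$ for some $n$, and $f_x$ realizes $n=1$. So $z$ is one-sided and contributes exactly $[\sigma_y]$.

\medskip
The lemma follows, since the range of $\ell_x$ is the $E$-class of $x$.
\end{proof}

Lemmas~\ref{lem:basic}, \ref{lem:equal} and~\ref{lem:signature} together prove Proposition~\ref{prop:groups}.

\section{Constructing the required subshifts}
\label{sec:subshifts}

Our subshifts are Toeplitz codings of a rotation of the group $\Z_{11}$ of $11$-adic integers. We write elements of $\Z_{11}$ as sequences of digits, the least significant first, so that $d\zeta$ means $d+11\zeta$. A \emph{ball} is the set of sequences extending a given finite word. Haar measure is denoted by $\nu$.

\subsection{Codings of a rotation}
Let $\Sigma=\{1,2,3,4\}^\N\subset\Z_{11}$. The set $\Sigma-\Sigma$ meets at most $7^n$ residue classes modulo $11^n$, so it is null. For each integer $j\neq0$, the set of $\beta$ with $j\beta\in\Sigma-\Sigma$ is therefore null as well. Hence we can fix a unit $\beta\in\Z_{11}$ such that
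\begin{equation}
\label{eq:beta}
\text{the sets $\Sigma-j\beta$, for $j\in\Z$, are pairwise disjoint.}
\end{equation}
This choice will prevent different parts of the code from interfering with each other.

A \emph{colouring} is a locally constant function $u\colon\Z_{11}\setminus\Sigma\to\{0,1\}$. Call $z$ \emph{regular} if $z+\Z\beta$ misses $\Sigma$, as is the case for almost every $z$. For regular $z$, let $X(u)$ be the orbit closure of the sequence $(u(z+n\beta))_{n\in\Z}$. For a binary word $c=c_0\cdots c_m$, put
\[
D_c=\{z:u(z+j\beta)\text{ is defined and equal to }c_j\text{ for }0\leq j\leq m\}.
\]

\begin{lemma}
\label{lem:coding}
The subshift $X(u)$ does not depend on $z$ and is strictly ergodic. The cylinder given by $c$ has measure $\nu(D_c)$.
\end{lemma}
\begin{proof}
The set $D_c$ is open, and its boundary lies in the null set $\bigcup_{j\leq m}(\Sigma-j\beta)$. Rotation by $\beta$ is minimal and uniquely ergodic. So $c$ occurs in the sequence of a regular point exactly when $D_c\neq\emptyset$. In that case it occurs with bounded gaps and with uniform frequency $\nu(D_c)$.
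\end{proof}

For a digit $d$, define a colouring $u^d$ by $u^d(\zeta)=u(d\zeta)$.

\begin{lemma}
\label{lem:section}
Suppose that $u^0$ is identically $0$ and that $X(u^d)$ is infinite. Then $X(u)$ is infinite and $X(u^d)\lhd X(u)$.
\end{lemma}
\begin{proof}
Choose $\zeta$ such that $\zeta$ and $z=d\zeta$ are both regular. Let $W_d\subset X(u)$ be the closure of the $\varphi^{11}$-orbit of the sequence of $z$. Since $u(z+11n\beta)=u^d(\zeta+n\beta)$, the map $\xi\mapsto(\xi_{11n})_{n}$ is a factor map from $(W_d,\varphi^{11})$ onto $X(u^d)$. In particular, $X(u)$ is infinite.

As $\varphi$ is minimal and $11$ is prime, either $\varphi^{11}$ is minimal, or $X(u)$ is the disjoint union of eleven clopen $\varphi^{11}$-minimal sets that $\varphi$ permutes cyclically. In the first case $W_d=W_0$, where $W_0$ is defined in the same way using the digit $0$. This would give $X(u^d)=X(u^0)$, which is a single point. So the second case holds, and $\varphi^{11}$ is the first return map to the clopen set $W_d$.
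\end{proof}

\subsection{Colourings from labelled trees}
The map $a\mapsto10\sum_ka(k)11^{-k-1}$ is a homeomorphism from $2^\N$ onto a Cantor set of reals. A nonzero polynomial cannot vanish on a product of infinite sets, so its zeros in a power of this Cantor set are nowhere dense. By Mycielski's theorem, there is a continuous map $y\mapsto a_y\in2^\N$ such that the numbers
\[
\alpha_y=10\sum_{k\geq0}a_y(k)\,11^{-k-1}\qquad(y\in2^\N)
\]
are algebraically independent over $\Q$.

Define a colouring $v_y$ by $v_y(1^kd\zeta)=a_y(k)$ for every digit $d\neq1$. Then $\nu\{v_y=1\}=\alpha_y$. So $X(v_y)$ has a cylinder of irrational measure $\alpha_y$, and in particular it is infinite.

Every point outside $\Sigma$ is uniquely of the form $wd\zeta$ with $w\in\tree$ and $d\notin\{1,2\}$. Given a labelling $\ell\colon\tree\to\Omega$, define a colouring $u_\ell$ by
\[
u_\ell(wd\zeta)=
\begin{cases}
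v_{\ell(w)}(\zeta)&\text{if $d=3$},\\
1-v_{\ell(w)}(\zeta)&\text{if $d=4$},\\
0&\text{otherwise}.
\end{cases}
\]
The complementary copy at the digit $4$ is there so that distant labels cancel when we compute measures.

\begin{lemma}
\label{lem:measures}
Every clopen subset of $X(u_\ell)$ has measure in $\Q+\sum_w\Q\,\alpha_{\ell(w)}$, the sum being the algebraic one.
\end{lemma}
\begin{proof}
Denote this $\Q$-vector space by $M$, and write $u=u_\ell$. We first show that $\nu(D\cap\{u=1\})\in M$ for every ball $D$.

Suppose that $D$ is given by a word $w\in\tree$. The balls given by $ww'3$ and $ww'4$, with $w'\in\tree$, contribute
\[
\sum_{w'}11^{-|w|-|w'|-1}\bigl(\alpha_{\ell(ww')}+1-\alpha_{\ell(ww')}\bigr)=\frac{11^{-|w|}}{9},
\]
and nothing else contributes. If $D$ is given by a word $wd1^k$ with $d\in\{3,4\}$, the measure lies in $\Q+\Q\,\alpha_{\ell(w)}$. On every other ball, $u$ is constant where it is defined. This proves the assertion, and the same follows for $\{u=0\}$.

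Now fix a word $c=c_0\cdots c_m$. By \eqref{eq:beta}, each point of $\Z_{11}$ lies in a ball on which all but at most one of the functions $z\mapsto u(z+j\beta)$, $0\leq j\leq m$, are defined and constant. Partition $\Z_{11}$ into finitely many such balls. For each of them, $\nu(D\cap D_c)$ is either $0$ or equal to $\nu((D+j\beta)\cap\{u=c_j\})$ for some $j$. Since $D+j\beta$ is a ball, we conclude that $\nu(D_c)\in M$. The result now follows from Lemma~\ref{lem:coding}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:subshifts}]
Apply Lemma~\ref{lem:tree} to $\preceq$, and set $X_x=X(u_{\ell_x})$. The value of $u_{\ell_x}$ at a fixed point is a Borel function of $x$, so the family is Borel. Each $X_x$ is strictly ergodic by Lemma~\ref{lem:coding}.

For any labelling $\ell$ we have $u_\ell^0=0$ and $u_\ell^3=v_{\ell(\emptyset)}$. By Lemma~\ref{lem:section}, the subshift $X(u_\ell)$ is infinite and $X(v_{\ell(\emptyset)})\lhd X(u_\ell)$. For $i\in\{1,2\}$, the colouring $u_\ell^i$ is the one associated with the labelling $w\mapsto\ell(iw)$. Repeated use of Lemma~\ref{lem:section}, along the word $v$ given by Lemma~\ref{lem:tree}(2), now shows that $X_y\lhd X_x$ whenever $y\preceq x$. This is (1).

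For (2), recall that $\alpha_x\in\mathbb K(X(v_x))$ and $X(v_x)\lhd X_x$. So Lemma~\ref{lem:monotone} and Proposition~\ref{prop:field} give $\alpha_x\in\mathbb K(X_x)$. The inclusion $\mathbb K(X_x)\subset\Q(\alpha_y:y\preceq x)$ follows from Lemma~\ref{lem:measures}.
\end{proof}

\section{Future work and open questions}
\label{sec:questions}

The main question that we leave unanswered is Thomas's conjecture itself.

\begin{question}[Thomas]
Is isomorphism on $\mathcal{SA}$ universal, or at least weakly universal?
\end{question}

Lemma~\ref{lem:equal} turns containment of codes into equality of groups by expanding a small arc onto a large one. A measure-preserving action has no such elements, so a different mechanism seems to be needed in the amenable case.

For left-orderable groups, we used one family for isomorphism and another for embeddability. It would be interesting to know whether one family can serve both purposes.

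\begin{question}
Given a countable Borel equivalence relation $E$, is there a Borel reduction from $E$ to isomorphism on $\mathcal{SLO}$ that sends inequivalent points to groups neither of which embeds in the other?
\end{question}

Finally, Theorem~\ref{thm:emb} suggests looking at still smaller classes of amenable groups, such as the one introduced by Nekrashevych~\cite{Nek}.

\begin{problem}
Determine the complexity of embeddability for finitely generated simple groups of intermediate growth.
\end{problem}

\end{document}
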